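\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}

\title{Hamiltonian manifolds with convex image\\ and connected fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knop characterized convex Hamiltonian manifolds by three conditions: the momentum image is convex, the fibers are connected, and the invariant moment map is open onto its image. He asked whether the third condition is redundant. We show that for connected manifolds the answer is decided by the dimension of the image. In dimension at most two the condition is redundant, and convexity of the image may even be replaced by closedness. In every higher dimension, and for every group, a convex manifold can be made non-convex by a local modification which keeps the image and the connectedness of the fibers. For tori of dimension at least three we also determine the convex sets which are images of connected manifolds with connected fibers.
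\end{abstract}

\section{Introduction}

Fix a compact connected Lie group $K$ and a Weyl chamber $\ft^+\subseteq\ft^*$. If $M$ is a Hamiltonian $K$-manifold with moment map $\mu:M\to\fk^*$, write $\psi(x)$ for the point of $\ft^+$ on the coadjoint orbit of $\mu(x)$. We call $\psi(M)$ the momentum image and denote the dimension of its affine span by $d(M)$.

Knop \cite{Kn} calls $M$ \emph{convex} if every line segment with endpoints in $\psi(M)$ has a connected preimage under $\psi$. By his main criterion, \cite[Thm.~2.2]{Kn}, this happens if and only if
\begin{itemize}
\item[\it i)] \emph{$\psi(M)$ is convex,}
\item[\it ii)] \emph{$\psi$ has connected fibers, and}
\item[\it iii)] \emph{$\psi$ is open as a map to $\psi(M)$.}
\end{itemize}
The first two conditions are the conclusions of Kirwan's theorem \cite{Kir}. Knop asked whether they imply the third, \cite[\S3, Problem~6]{Kn}. The question is one about connected $M$: for $K=S^1$, the disjoint union of $S^1\times(-\infty,0)$ and $\CC$ satisfies {\it i)} and {\it ii)} but not {\it iii)}.

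The local-to-global principle of Condevaux--Dazord--Molino \cite{CDM} and Hilgert--Neeb--Plank \cite{HNP} gives all three conditions when the moment map is proper. It has been extended by Birtea--Ortega--Ratiu \cite{BOR}, Bjorndahl--Karshon \cite{BK} and Rump--Santoso \cite{RS}, under hypotheses such as closedness of the map or properness over a convex set. The paper \cite{BOR} also gives a criterion for {\it iii)} in terms of the set of regular values, and shows that {\it iii)} forces a closed image to be convex. In the other direction, Karshon--Lerman \cite[Ex.~3.10]{KL1} found a moment map with connected fibers which is not open onto its image, but that image is not convex. As far as we know, Knop's question has remained open.

Here we answer it for every group and in every dimension. Let $M$ be connected. In section~\ref{sec:plane} we prove:
\begin{itemize}
\item \emph{If $d(M)\le2$, then $M$ is convex if and only if $\psi$ has connected fibers and $\psi(M)$ is closed in its convex hull} (Theorem~\ref{thm:plane}).
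\end{itemize}
So in this range {\it iii)} can be deleted from Knop's criterion and {\it i)} can be weakened. Sections~\ref{sec:door} and~\ref{sec:surgery} show that the range cannot be enlarged:
\begin{itemize}
\item \emph{If $M$ is convex and $d(M)\ge3$, then $M$ can be modified over an arbitrarily small ball in $\psi(M)$ so that it stays connected, keeps its image and still satisfies ii), but violates iii)} (Theorem~\ref{thm:surgery}).
\end{itemize}
Hence {\it iii)} is redundant for connected $K$-manifolds exactly when $K$ has rank at most two. The counterexamples need not be wild. There is a simply connected toric one of dimension six, which is the least possible dimension. It has finitely many fixed points, a contractible orbit space, and image $\RR^3$ (Theorem~\ref{thm:toric}).

The image of a convex manifold is locally polyhedral, \cite[Cor.~2.8]{Kn}. In section~\ref{sec:images} we show that this, too, is lost without {\it iii)}. For a torus of dimension at least three, a convex set with interior points is the image of a connected manifold with connected fibers as soon as it is the image of any connected manifold. We describe these sets explicitly.

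The threshold between two and three has a precedent in general topology. Pettey \cite{Pe} proved that a continuous bijection from a connected, locally connected, locally compact space onto $\RR^2$ is a homeomorphism. K.~Whyburn \cite{Wh} had shown that this fails for $\RR^3$; see also Glaser \cite{Gl}. The case of a convex image in Theorem~\ref{thm:plane} can be derived from Pettey's theorem. We give a direct proof, which also covers closed images. In dimension three a topological example is not enough, because the local images of a moment map are convex rational cones. The main work of this paper is to build an example out of such cones. To pass from it to a manifold we use the Karshon--Lerman construction \cite{KL2} of non-compact toric manifolds, which rests on symplectic cuts \cite{Le}.

\section{Cone fields and moment maps}\label{sec:fields}

Manifolds are Hausdorff and second countable. Let $\fa$ be a real affine space. For a convex polyhedron $P\subseteq\fa$ and $u\in P$, let $T_uP=u+\RR_{\ge0}(P-u)$ be the tangent cone. It coincides with $P$ near $u$.

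The local structure of $\psi$ is due to Sjamaar \cite[Thm.~6.5]{Sja} and Knop \cite[Thms.~2.3 and 5.1, Cors.~6.1 and 6.2]{Kn}. We need it in the following form.

\begin{theorem}\label{thm:local}
Let $M$ be a connected Hamiltonian $K$-manifold and $\fa$ the affine span of $\psi(M)$. Attached to each $x\in M$ is a rational polyhedral cone $C_x\subseteq\fa$, with vertex $\psi(x)$ and non-empty interior in $\fa$, such that:
\begin{itemize}
\item[a)] $C_x$ is constant on each connected component of a fiber of $\psi$.
\item[b)] The orbit $Kx$ has arbitrarily small $K$-stable open neighborhoods $U$ such that $\psi(U)$ is open in $C_x$ and $C_y=T_{\psi(y)}C_x$ for all $y\in U$.
\end{itemize}
\end{theorem}

When the fibers are connected, these data live on the image. We give them a name.

\begin{definition}
A \emph{cone field} on $\Delta\subseteq\fa$ assigns to each $u\in\Delta$ a convex polyhedral cone $C_u$, with vertex $u$ and non-empty interior, subject to the following condition. Every $u\in\Delta$ has an open neighborhood $B$ in $\fa$ such that
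\[
B\cap C_u\subseteq\Delta\qquad\text{and}\qquad C_v=T_vC_u\quad\text{for all }v\in B\cap C_u.
\]
Such a set $B\cap C_u$ is called a \emph{chart}.
\end{definition}

The charts are the basis of a topology on $\Delta$. It is finer than the Euclidean topology and agrees with it on each chart. We denote the resulting space by $S$, as in \cite[\S3]{Kn}, and call the field \emph{connected} if $S$ is. We only consider fields for which $S$ is second countable; this will be evident in each case. Then $S$ is a topological manifold with boundary. Its interior and its boundary are
\[
G=\{u\in\Delta\mid C_u=\fa\},\qquad F=\Delta\setminus G.
\]
The set $G$ is open in $\fa$ and dense in $S$, and it is connected if $S$ is.

The condition in the definition is local. So a cone field restricts to any open subset of $S$. Also, cone fields on sets $\Delta_i$ which agree on the overlaps combine to a cone field on $\bigcup\Delta_i$, in which each $\Delta_i$ is open. The basic example is the field $u\mapsto T_uP$ on a relatively open subset of a polyhedron $P$ with interior points. Its topology is the Euclidean one.

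\begin{lemma}\label{lem:dict}
Let $M$ be connected and let $\psi$ have connected fibers. Then the cones $C_x$ form a connected cone field on $\Delta=\psi(M)$. Condition iii) holds if and only if all charts are open in $\Delta$ for the Euclidean topology.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:local}\,a), $C_x$ depends only on $\psi(x)$. By part b), we get a cone field, and the sets $\psi(U)$ are charts. Hence $\psi:M\to S$ is continuous. It is open because the $U$ are arbitrarily small and $\psi$ is $K$-invariant. So $S$ is connected and second countable, and {\it iii)} says that $S\to\Delta$ is a homeomorphism.
\end{proof}

For the converse, let $T$ be a torus of dimension $d$. Identify $\ft^*$ with $\RR^d$ so that the weight lattice is $\ZZ^d$. A cone is \emph{unimodular} if it is a translate of $g(\RR_{\ge0}^k\times\RR^{d-k})$ for some $k$ and some $g\in GL_d(\ZZ)$. A cone field is unimodular if all its cones are. A \emph{Delzant polytope} is a polytope all of whose tangent cones are unimodular. Its vertices need not be rational.

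For a unimodular cone field, $S$ is a manifold with corners, and $S\to\ft^*$ is a unimodular local embedding in the sense of \cite{KL2}. We therefore have the following existence theorem, \cite[Thm.~1.3(1) and \S2]{KL2}.

\begin{theorem}[Karshon--Lerman]\label{thm:KL}
For every unimodular cone field there is a Hamiltonian $T$-manifold $N_S$ of dimension $2d$ with orbit space $S$, whose moment map is the composition $N_S\to S\to\ft^*$. It is obtained from $T\times S$ by collapsing, over each $u$, the subtorus whose Lie algebra is spanned by the normals of the facets of $C_u$. Over $G$ it is the open subset $T\times G$ of the cotangent bundle of $T$.
\end{theorem}

In particular, the image of $N_S$ is $\Delta$, the fibers of its moment map are single orbits, and $N_S$ is connected if $S$ is.

\section{Momentum images of dimension at most two}\label{sec:plane}

Our aim in this section is the following criterion.

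\begin{theorem}\label{thm:plane}
A connected Hamiltonian $K$-manifold $M$ with $d(M)\le2$ is convex if and only if $\psi$ has connected fibers and $\psi(M)$ is closed in its convex hull.
\end{theorem}

The last condition holds whenever $\psi(M)$ is convex, and whenever it is closed.

For the next three lemmas, $\fa$ is a plane and $\Delta\subseteq\fa$ carries a connected cone field. With the topology of $S$, the set $F$ is a one-dimensional manifold without boundary. We call its components \emph{walls}. Each wall is homeomorphic to a circle or to $\RR$. In the second case, a subset corresponding to a closed half-line is a \emph{half-wall}. All other topological terms in this section refer to the Euclidean topology of $\fa$. Walls and half-walls are connected in that topology too.

\begin{lemma}\label{lem:cut}
Let $E\subseteq\fa$ be compact and let $p\in F$ be an extreme point of $\conv E$. Assume that $E$ contains a neighborhood of $p$ in its wall $J$.
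\begin{itemize}
\item[a)] There is a vector $v$ such that $p+tv\in G$ for small $t>0$ and $p-tv\notin\conv E$ for all $t>0$.
\item[b)] Let $O\subseteq\fa\setminus\{p\}$ be a connected open set containing $p+tv$ for all small $t\ne0$. Then there is a simple closed polygon $\gamma\subseteq O\cup\{p\}$ through $p$ such that $J$ passes at $p$ from the inside of $\gamma$ to the outside.
\end{itemize}
\end{lemma}

\begin{proof}
The set $E$ contains initial segments of both boundary rays of $C_p$. Since $p$ is extreme, these rays are not opposite, and so $C_p$ is their convex hull. Take $v$ in the interior of $C_p-p$. For small $t>0$, the point $p+tv$ lies in $G$ and in $\conv E$. As $p$ is extreme, a) follows.

Choose $\eps>0$ with $p+tv\in O$ for $0<|t|\le\eps$. Join $p+\eps v$ to $p-\eps v$ by a simple polygonal arc in $O$. Let $y_+$ be its last point on $[p,p+\eps v]$, and let $y_-$ be the first point after $y_+$ on $[p,p-\eps v]$. The subarc from $y_+$ to $y_-$ and the segment $[y_-,y_+]$ form a simple closed polygon $\gamma$. Near $p$ it coincides with the line $p+\RR v$. The two boundary rays of $C_p$ lie on opposite sides of this line, which gives b).
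\end{proof}

\begin{definition}
A \emph{dead end} is a non-empty compact set $E\subseteq F$ with two properties. First, $E$ is a union of walls and at most one half-wall. Second, $G$ lies in the unbounded component of $\fa\setminus E$.
\end{definition}

\begin{lemma}\label{lem:exists}
If $\Delta$ is closed in $\conv\Delta$ and $G$ is not convex, then there is a dead end.
\end{lemma}

\begin{proof}
We begin as in the classical theorems of Tietze on local convexity. The set $G$ is polygonally connected and not convex. So there are $a,b,c\in G$ with $[a,b]\cup[b,c]\subseteq G$ and $[a,c]\not\subseteq G$. These points are not collinear. Move $a$ and $c$ slightly away from $b$ along their rays. We obtain a closed triangle $D$ with sides $[a,b]$ and $[b,c]$ in $G$, such that the compact set $E_0=D\setminus G$ contains an interior point of $D$. Hence $\conv E_0$ has an extreme point $p\notin[a,c]$. This point lies in $E_0$, so it is interior to $D$.

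Being extreme, $p$ is not interior to $E_0$. Thus $p\in\overline G\cap\conv\Delta\subseteq\Delta$, and so $p\in F$. Near $p$, the wall $J$ through $p$ is contained in $E_0$. Therefore Lemma~\ref{lem:cut} applies to $E_0$. For small $t>0$ we have $p-tv\in D\setminus E_0\subseteq G$, so we may take $O=G$ in part b). Let $D'$ be the closed disk bounded by the resulting polygon $\gamma$, and put $E=D'\cap F$.

Since $D'\subseteq\conv\gamma\subseteq\conv\Delta$, the set $E=(D'\cap\Delta)\setminus G$ is compact. The polygon meets $F$ only in $p$. Hence every wall other than $J$ is contained in $E$ or disjoint from it. The set $J\setminus\{p\}$ has points on both sides of $\gamma$. So $J$ is not a circle, and $J\cap E$ is a half-wall. Finally, $G$ is connected, misses $E$, and has points outside $D'$. So it lies in the unbounded component of $\fa\setminus E$.
\end{proof}

\begin{lemma}\label{lem:none}
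There are no dead ends.
\end{lemma}

\begin{proof}
We first check that the intersection $E_\infty$ of a chain of dead ends is a dead end. It is compact and non-empty, and $G$ lies in the unbounded component of its complement. It meets each wall in the empty set, a half-wall, or the whole wall. If it met two walls in half-walls, then so would some member of the chain, which is excluded.

Now suppose that a dead end exists. By Zorn's lemma there is a minimal one, $E$. Let $q$ be the endpoint of its half-wall, if it has one. As $E$ has more than one point, $\conv E$ has an extreme point $p\ne q$. Then $E$ contains a neighborhood of $p$ in its wall, and we can apply Lemma~\ref{lem:cut}. Let $O$ be the unbounded component of $\fa\setminus E$. It contains $G$ and the ray $p-\RR_{>0}v$. So part b) gives a polygon $\gamma$ with $\gamma\cap E=\{p\}$. Choose a component $O'$ of $\fa\setminus\gamma$ which does not contain $q$, and put
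\[
E'=E\cap\overline{O'}=(E\cap O')\cup\{p\}.
\]

Let $J$ be the wall or half-wall of $E$ which contains $p$. The set $J\setminus\{p\}$ has points on both sides of $\gamma$. So it has two components, one on each side. The component in $O'$ does not contain $q$, and hence $J\cap E'$ is a half-wall with endpoint $p$. Every other wall of $E$ misses $\gamma$, so it lies in $E'$ or is disjoint from it. If $E$ has a half-wall other than $J$, then it misses $\gamma$ and contains $q$, so it is disjoint from $E'$. Thus $E'$ is a dead end properly contained in $E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The conditions are necessary by Knop's criterion. Assume that they hold, and consider the cone field of Lemma~\ref{lem:dict}. Then $G$ is convex. For $d(M)\le1$ this is because $G$ is connected, and for $d(M)=2$ it follows from Lemmas~\ref{lem:exists} and~\ref{lem:none}. Hence $\conv\Delta\subseteq\overline G=\overline\Delta$. Since $\Delta$ is closed in $\conv\Delta$, it is convex.

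Next we show that $G\subseteq C_u$ for every $u\in\Delta$. Let $B\cap C_u$ be a chart, with $B$ a ball around $u$. Suppose $w\in G\setminus C_u$. The half-open segment $(u,w]$ also lies in $G\setminus C_u$, so we may assume $w\in B$. Take $g\in B$ in the interior of $C_u$. Then $g\in G$, and the segment $[g,w]\subseteq G\cap B$ contains a boundary point $v$ of $C_u$. But $C_v=T_vC_u\ne\fa$, which contradicts $v\in G$.

It follows that $\Delta\subseteq C_u$. So every chart $B\cap C_u$ equals $B\cap\Delta$, and {\it iii)} holds by Lemma~\ref{lem:dict}. Knop's criterion now shows that $M$ is convex.
\end{proof}

\begin{remark}
The condition on the image cannot be omitted. In \cite[\S3, Example~2]{Kn}, which goes back to \cite{KL1}, the manifold and the fibers are connected and the image is $\RR^2\setminus\{0\}$.
\end{remark}

\section{A non-convex toric manifold with convex image}\label{sec:door}

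Let $d=n+1\ge3$. Write the points of $\RR^d$ as $(p,t)$ with $p\in\RR^n$, and let $P_0=\{t\ge0\}$. The \emph{split field} on $\RR^d$ is given by $C_u=T_uP_0$ for $u\in P_0$ and by $C_u=\RR^d$ otherwise. It has two components. We want to connect them by a change inside a bounded set.

One would like to cut a window into the hyperplane $t=0$. No convex cone fits the points on the rim of the window, so the rim has to be covered by convex prisms. Each prism is a new component and needs a window of its own. The point of the construction is that finitely many prisms can frame each other's windows in a cycle, with one window to spare. The outcome is reminiscent of Bing's house with two rooms. We first arrange the bases of the prisms.

\begin{lemma}\label{lem:arr}
Let $n\ge2$ and $N=32n$. There are Delzant polytopes $A_1,\dots,A_N\subseteq\RR^n$, signs $\eps_1,\dots,\eps_N\in\{+,-\}$, and non-empty bounded connected open sets $W_0,\dots,W_N\subseteq\RR^n$ with the following properties. Here $U_\pm$ denotes the union of the $A_a$ of sign $\pm$.
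\begin{itemize}
\item[a)] $W_a\subseteq A_a$ for $a\ge1$, and $W_b\cap A_a=\emptyset$ whenever $b\ne a$.
\item[b)] $U_+\cap U_-$ is the disjoint union of two compact sets $Z_+$ and $Z_-$ such that $\partial W_a\subseteq Z_{-\eps_a}$ for all $a\ge1$. Moreover, $\partial W_0\subseteq U_+\cup U_-$.
\item[c)] If $n=2$, then all $W_b$ are contractible.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: eight grids.} Let $p_k$, $k\in\ZZ/8$, be the consecutive vertices of a regular octagon in $\RR^n$. For each $k$ choose a basis $e_1,\dots,e_n$ of $\RR^n$ in which $e_1$ is a positive multiple of $p_{k+1}-p_k$ and $e_2$ is a positive multiple of $p_{k+3}-p_k$. We refer to the coordinates $x_1,\dots,x_n$ in this basis as $k$-coordinates. They have no relation to the lattice $\ZZ^n$.

No three vertices are collinear. So $p_{k-1}-p_k$ and $p_{k-3}-p_k$ are combinations of $e_1$ and $e_2$ with both coefficients non-zero. After rescaling $e_1$ we may assume:
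\begin{equation}\label{eq:irr}
\text{neither of these two vectors is parallel to a vector with integral $k$-coordinates.}
\end{equation}

We index the polytopes by the $N$ triples $a=(k,i,j)$ with $k\in\ZZ/8$, $1\le i\le n$ and $0\le j\le3$, numbered from $1$ to $N$. The \emph{source}, the \emph{target} and the sign of $a$ are
\[
s(a)=k,\qquad \tau(a)=\begin{cases}k+3&\text{if }i=1,\\ k+1&\text{if }i\ge2,\end{cases}\qquad \eps_a=(-1)^k.
\]
For $0<\delta<1/4$ define a slab, in $k$-coordinates, by
\[
R_a=\{x\in[0,4]^n\mid j+\delta\le x_i\le j+1-\delta\}.
\]
The $i$-th $k$-coordinate of $p_{\tau(a)}-p_{s(a)}$ is zero. Therefore
\begin{equation}\label{eq:out}
R_a+\RR(p_{\tau(a)}-p_{s(a)})\quad\text{contains no point with integral $s(a)$-coordinates.}
\end{equation}

Each $k$ is the target of exactly $4n$ indices. We add one more index, $0$, with target $\tau(0)=0$ and no source. Since $4n+1\le3^n$, we can choose points $h_0,\dots,h_N$ such that the $\tau(b)$-coordinates of $h_b$ lie in $\{1,2,3\}^n$, and such that indices with the same target get different points. Let $Q_b$ be the closed cube $\{\max_i|x_i-(h_b)_i|\le2\delta\}$ in $\tau(b)$-coordinates. Each point of $\partial Q_b$ has a coordinate at distance $2\delta$ from an integer. Hence
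\begin{equation}\label{eq:frame}
\partial Q_b\subseteq\bigcup_{s(a)=\tau(b)}R_a.
\end{equation}
By \eqref{eq:irr} we can fix $\delta$ so small that
\begin{equation}\label{eq:in}
Q_b\cap\bigl(Q_a+\RR(p_{s(a)}-p_{\tau(a)})\bigr)=\emptyset\qquad\text{if }a\ge1,\ b\ne a,\ \tau(b)=\tau(a).
\end{equation}

\emph{Step 2: joining the grids.} For large $\lambda>0$ put
\[
c_b=\lambda p_{\tau(b)}+h_b,\qquad Q'_b=\lambda p_{\tau(b)}+Q_b,\qquad A'_a=\conv\bigl((\lambda p_{s(a)}+R_a)\cup Q'_a\bigr).
\]
Each $A'_a$ lies within a distance $\rho$ of the segment $\lambda[p_{s(a)},p_{\tau(a)}]$, where $\rho$ is independent of $\lambda$. We claim that for large $\lambda$
\begin{equation}\label{eq:sep}
c_b\notin A'_a\quad\text{if }\tau(b)=s(a),\qquad\qquad Q'_b\cap A'_a=\emptyset\quad\text{if }\tau(b)\ne s(a)\text{ and }b\ne a.
\end{equation}

To see this, let $X,Y$ be compact convex sets and let $v\ne0$. A point of $\conv(X\cup(\lambda v+Y))$ has the form $(1-r)x+ry+r\lambda v$. If it lies in a fixed bounded set, then $r=O(1/\lambda)$, so the point is within $O(1/\lambda)$ of $X+\RR v$. Apply this to $A'_a-\lambda p_{s(a)}$ with $X=R_a$. Then \eqref{eq:out} gives the first half of \eqref{eq:sep}. Apply it to $A'_a-\lambda p_{\tau(a)}$ with $X=Q_a$. Then \eqref{eq:in} gives the second half in the case $\tau(b)=\tau(a)$. In the remaining case $p_{\tau(b)}$ is not on $[p_{s(a)},p_{\tau(a)}]$, so the distance from $Q'_b$ to $A'_a$ tends to infinity. This proves the claim.

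Let $\Gamma_\pm$ be the union of the chords $[p_{s(a)},p_{\tau(a)}]$ with $\eps_a=\pm$. The sixteen chords $[p_k,p_{k+1}]$ and $[p_k,p_{k+3}]$ are distinct, and two of them have at most one common point. So $\Gamma_+\cap\Gamma_-$ is finite. It contains all $p_k$, because the source and the target of an index have opposite parity. Choose pairwise disjoint closed balls centered at the points of $\Gamma_+\cap\Gamma_-$. By compactness, for large $\lambda$ the $(\rho+1)/\lambda$-neighborhoods of $\Gamma_+$ and $\Gamma_-$ intersect only inside these balls. For large $\lambda$, also, each $\lambda^{-1}Q'_b$ lies in the ball around $p_{\tau(b)}$. Fix a $\lambda$ with these properties for which \eqref{eq:sep} holds.

\emph{Step 3: Delzant polytopes.} Every compact convex set is contained in Delzant polytopes which are arbitrarily close to it. Indeed, first enclose it in a nearby lattice-rational polytope $P$ with interior points. The normal fan of $P$ has a smooth projective refinement, \cite[Thm.~11.1.9]{CLS}. This refinement is the normal fan of a Delzant polytope $P'\ni0$, and so it is also the normal fan of $P+rP'$ for every $r>0$. Now take $r$ small.

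Choose Delzant polytopes $A_a\supseteq A'_a$ within distance $1$ of $A'_a$, and so close that \eqref{eq:sep} holds with $A_a$ in place of $A'_a$. By \eqref{eq:frame}, the set
\[
Q'_b\setminus\bigcup_{s(a)=\tau(b)}A_a
\]
is open in $\RR^n$. It contains $c_b$, and we let $W_b$ be the component of $c_b$. Then a) follows from \eqref{eq:sep}. Moreover,
\begin{equation}\label{eq:bd}
\partial W_b\subseteq Q'_b\cap\bigcup_{s(a)=\tau(b)}A_a.
\end{equation}

The set $\lambda^{-1}(U_+\cap U_-)$ lies in the union of the balls of Step 2. Let $\lambda^{-1}Z_+$ be the part in the balls around the $p_k$ with $k$ even, and let $\lambda^{-1}Z_-$ be the rest. For $b\ge1$, the polytopes in \eqref{eq:bd} have sign $(-1)^{\tau(b)}=-\eps_b$, whereas $Q'_b\subseteq A_b$. So $\partial W_b$ lies in $U_+\cap U_-$, and $\lambda^{-1}\partial W_b$ lies in the ball around $p_{\tau(b)}$. This gives $\partial W_b\subseteq Z_{-\eps_b}$. The assertion about $W_0$ is contained in \eqref{eq:bd}. This proves b).

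Finally, let $n=2$. The inside of a Jordan curve in $W_b$ lies in $Q'_b$. The polytopes in \eqref{eq:bd} are connected, miss the curve, and are not contained in $Q'_b$. So they miss the inside as well. Hence $W_b$ is a simply connected plane domain, which gives c).
\end{proof}

\begin{proposition}\label{prop:door}
For $d\ge3$ there is a unimodular cone field on $\RR^d$ with these properties:
\begin{itemize}
\item[a)] It agrees with the split field outside $[-\frac12,\frac12]^d$.
\item[b)] The cube $(-1,1)^d$ is connected as a subspace of $S$.
\item[c)] $S$ is connected and simply connected. For $d=3$ it is contractible.
\item[d)] The set of points $u$ such that $C_u$ contains no line is finite and non-empty.
\end{itemize}
\end{proposition}

\begin{proof}
Take the data of Lemma~\ref{lem:arr}, scaled so that all $A_a$ and $W_b$ lie in $[-\frac12,\frac12]^n$. We call the $W_b$ \emph{windows}. By Lemma~\ref{lem:arr}\,a) they are pairwise disjoint. Choose distinct heights $0<\ell_a<\frac12$ and define prisms
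\[
P_a=A_a\times[0,\ell_a]\quad\text{if }\eps_a=+,\qquad\qquad P_a=A_a\times[-\ell_a,0]\quad\text{if }\eps_a=-.
\]
We regard the half-space $P_0$ as a prism of sign $\eps_0=+$ and of infinite height.

Next we give signs to points. If $t\ne0$, then $(p,t)$ gets the sign of $t$. A point $(p,0)$ gets no sign if $p$ lies in a window. Otherwise it gets the sign $-$ if $p\in U_-\setminus Z_+$, and the sign $+$ if not. For $0\le a\le N$, let $V_a$ be the set of points $u$ of sign $\eps_a$ such that $P_a$ is the shortest prism of that sign containing $u$. Put
\[
V_*=\{t<0\}\setminus\bigcup_aP_a.
\]
Then $\RR^d$ is the disjoint union of $V_*,V_0,\dots,V_N$ and the sets $W_b\times\{0\}$. Define
\[
C_u=T_uP_a\quad\text{for }u\in V_a\ \ (0\le a\le N),\qquad\qquad C_u=\RR^d\quad\text{for all other }u.
\]
These cones are unimodular.

\emph{Each $V_a$ is relatively open in $P_a$.} Let $u=(p,t)\in V_a$, and let $v=(q,t')\in P_a$ be close to $u$. The prisms are closed, so every prism containing $v$ contains $u$. It therefore suffices to show that $v$ has sign $\eps_a$. This is clear if $t'\ne0$, so we may assume $t=t'=0$. There are three cases.

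If $\eps_a=-$, then $p\notin Z_+$, and hence $q\in A_a\setminus Z_+$. The only window which meets $A_a$ is $W_a$. Since $p\notin W_a$ and $\partial W_a\subseteq Z_+$, we have $p\notin\overline{W_a}$, and so $q\notin W_a$. Thus $v$ has sign $-$.

If $\eps_a=+$ and $a\ge1$, then $p\notin Z_-$, and hence $q\in U_+\setminus Z_-$. This implies $q\notin U_-\setminus Z_+$. Since $\partial W_a\subseteq Z_-$, we see as before that $q$ lies in no window. Thus $v$ has sign $+$.

If $a=0$, then $p\notin U_+$. So $p\notin Z_+$, and therefore $p\notin U_-$. The boundaries of all windows lie in $U_+\cup U_-$. Hence $p$ lies outside the closed set $U_+\cup U_-\cup\bigcup_b\overline{W_b}$, and so does $q$. Thus $v$ has sign $+$.

\emph{The cones form a cone field.} Choose $0<\eta<\min_a\ell_a$ and put $O_b=W_b\times(-\eta,\eta)$ for $0\le b\le N$. This open set meets no prism other than $P_0$ and $P_b$. Its points with $t\ne0$ are interior to every prism containing them. So $C_u=\RR^d$ on $O_b$, and the same holds on the open set $V_*$. Thus the $C_u$ restrict to a cone field on each of the sets $V_*$, $V_a$, $O_b$, and these sets cover $\RR^d$. Hence we have a cone field on $\RR^d$. Each of these sets is open in $S$ and carries its Euclidean topology.

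Property a) is clear. For d), note that $C_u$ can be free of lines only at a vertex of a prism. Also, for $a\ge1$ the set $V_a$ contains the whole outer facet $A_a\times\{\eps_a\ell_a\}$, with its vertices.

\emph{Connectedness.} Move a point of $V_a$ vertically away from the hyperplane $t=0$, staying in $P_a$. The point then enters no new prism of sign $\eps_a$, so it stays in $V_a$. For $a\ge1$ this retracts $V_a$ onto the outer facet. In the same way, $V_0$ and $V_*$ retract onto the half-spaces $\{t\ge\frac34\}$ and $\{t\le-\frac34\}$. So all these sets are contractible, and their intersections with $(-1,1)^d$ are connected.

Each $O_b$ meets exactly two of them, one in its upper half and one in its lower half:
\[
\begin{array}{l|cc}
 & \text{upper half} & \text{lower half}\\ \hline
b=0 & V_0 & V_*\\
b\ge1,\ \eps_b=+ & V_b & V_*\\
b\ge1,\ \eps_b=- & V_0 & V_b
\end{array}
\]
The graph with vertices $V_*,V_0,\dots,V_N$ and edges $O_0,\dots,O_N$ is therefore a tree. This proves b) and the connectedness of $S$. Both halves of $O_b$ are connected, and their inclusions into $O_b$ are homotopy equivalences. Van Kampen's theorem, applied one edge at a time, shows that $S$ is simply connected. If $d=3$, then all members of our open cover and all their non-empty intersections are contractible, by Lemma~\ref{lem:arr}\,c). Since the nerve is a tree, $S$ is contractible.
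\end{proof}

We call this field the \emph{door field}. It already gives a negative answer to Knop's question.

\begin{theorem}\label{thm:toric}
Let $T$ be a torus of dimension $d\ge3$. There is a connected, simply connected Hamiltonian $T$-manifold $M$ of dimension $2d$, with finitely many fixed points, such that $\mu(M)=\ft^*$ and every fiber of $\mu$ is a single orbit, but $M$ is not convex. For $d=3$ the orbit space $M/T$ is contractible.
\end{theorem}

\begin{proof}
Let $M=N_S$ for the door field. The fixed points correspond to the points in Proposition~\ref{prop:door}\,d). Let $u$ be one of them, and take a segment which starts at $u$ and meets $C_u$ only in $u$. In the topology of $S$, the point $u$ is isolated in this segment. So the preimage of the segment is disconnected, and $M$ is not convex.

It remains to compute the fundamental group. The complement of $T\times G$ in $M$ is a locally finite union of submanifolds of codimension at least two. The interior $G$ of $S$ is simply connected. So $\pi_1(M)$ is generated by loops in an orbit. These are null-homotopic, since the orbit can be moved to a fixed point.
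\end{proof}

\section{Local modifications of Hamiltonian manifolds}\label{sec:surgery}

The door field differs from the split field only on a compact set. It can therefore be inserted into other fields.

Consider a unimodular cone field on $\Delta\subseteq\RR^d$, where $d\ge3$. A \emph{split box} is a subset of $\Delta$ of the form $u+rg\,(-1,1)^d$, with $r>0$ and $g\in GL_d(\ZZ)$, on which the field is the image of the split field under $x\mapsto u+rgx$. Its \emph{core} is $u+rg\,[-\frac12,\frac12]^d$.

\begin{lemma}\label{lem:insert}
Let a family of pairwise disjoint split boxes be given which is locally finite in $S$. Assume that $\emptyset$ and $S$ are the only open and closed subsets of $S$ which, for each box, either contain it or miss it. Replace the split field by the door field in every box. Then the result is a connected unimodular cone field on $\Delta$.
\end{lemma}

\begin{proof}
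The complement $\Theta$ of the cores is open in $S$, so it carries a cone field. By Proposition~\ref{prop:door}\,a), this field agrees with the door fields on the overlaps. Together they define a cone field on $\Delta$, with space $S'$. The set $\Theta$ and the boxes form an open cover of both $S$ and $S'$, and the two topologies agree on $\Theta$. Let $Z$ be open and closed in $S'$. By Proposition~\ref{prop:door}\,b), $Z$ contains or misses each box. Therefore $Z$ is open and closed in $S$ too, and so it is $\emptyset$ or $\Delta$.
\end{proof}

\begin{example}
Let $P=[0,2]\times[0,1]^{d-1}$ and $P'=[0,1]\times[0,2]\times[0,1]^{d-2}$. Use the tangent cones of $P$ on $P$, and those of $P'$ on $P'\setminus P$. This field has two components. One door, centered at $(\frac12,1,\frac12,\dots,\frac12)$, connects them. We get a connected toric manifold with connected fibers whose image $P\cup P'$ is compact and not convex. So the part of Theorem~\ref{thm:plane} about closed images also fails for $d\ge3$.
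\end{example}

To treat arbitrary groups we use cross-sections. Let $\sigma$ be an open face of $\ft^+$ and $L$ the common stabilizer of its points. Let $Y$ be a Hamiltonian $L$-manifold whose moment map takes values in $\sigma$. Then $K\times^LY$ has a unique structure of Hamiltonian $K$-manifold which extends the symplectic form and the moment map of $Y$. This is symplectic induction; see \cite[\S\S26, 41]{GS}.

\begin{lemma}\label{lem:product}
Let $M$ be a connected Hamiltonian $K$-manifold, $\fa$ the affine span of $\psi(M)$, and $O$ a non-empty relatively open subset of $\psi(M)$. Then $M$ has a $K$-stable open subset isomorphic to
\[
K\times^L(H\times B\times D).
\]
Here $L$ belongs to an open face $\sigma$, the group $H$ is a quotient torus of $L$, the space $\fa$ is a translate of $\fh^*$, the set $B\subseteq O\cap\sigma$ is an open ball in $\fa$, and $D$ is an open ball in a symplectic vector space. The factor $H\times B$ carries the symplectic form of the cotangent bundle of $H$, and $\psi$ is the projection to $B$. In particular, $\dim M\ge2d(M)$.
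\end{lemma}

\begin{proof}
We use the principal cross-section theorem of Lerman--Meinrenken--Tolman--Woodward, \cite[\S3]{LMTW}. It provides an open face $\sigma$ such that $\psi(M)\cap\sigma$ is dense in $\psi(M)$, and such that $Y=\mu^{-1}(\sigma)$ is a connected symplectic submanifold on which $[L,L]$ acts trivially. The open set $\psi^{-1}(\sigma)$ is $K\times^LY$.

Let $H$ be the quotient of $L$ which acts effectively on $Y$. It is a torus, so it acts freely on a dense open subset. Choose a point $y$ of this subset with $\psi(y)\in O$. Since $Y$ is connected, $\psi(Y)\subseteq\psi(y)+\fh^*$. By the local normal form, the free orbit $Hy$ has a neighborhood $H\times B\times D$ in $Y$. Here $B$ is a small ball in $\psi(y)+\fh^*$, and the moment map is the projection to $B$. In particular, $\psi(y)+\fh^*=\fa$.
\end{proof}

\begin{theorem}\label{thm:surgery}
Let $M_0$ be a connected Hamiltonian $K$-manifold with $d(M_0)\ge3$ such that $\psi_0:M_0\to\ft^+$ has connected fibers. Let $O$ be a non-empty relatively open subset of $\psi_0(M_0)$. Then there are a connected Hamiltonian $K$-manifold $M$ and a compact set $Q\subseteq O$ such that:
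\begin{itemize}
\item[a)] $\psi(M)=\psi_0(M_0)$, and $\psi$ has connected fibers.
\item[b)] $M\setminus\psi^{-1}(Q)$ is isomorphic to $M_0\setminus\psi_0^{-1}(Q)$. In particular, $\dim M=\dim M_0$.
\item[c)] $\psi$ is not open onto its image. In particular, $M$ is not convex.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:product} to $M_0$ and $O$. Identify $\fa$ with $\RR^d$ by means of the weight lattice of $H$. Choose a closed coordinate cube $P\subseteq B$. Put $C_u=T_uP$ for $u\in P$, and $C_u=\RR^d$ for $u\in B\setminus P$. This cone field has two components. Insert a door in a small split box around the center of a facet of $P$. By Lemma~\ref{lem:insert}, we get a connected unimodular cone field on $B$. Its cones equal $\RR^d$ outside a compact set $Q\subseteq B$, but not everywhere. Let $N_S$ be the associated Hamiltonian $H$-manifold.

The two Hamiltonian $K$-manifolds
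\[
M_1=M_0\setminus\psi_0^{-1}(Q),\qquad M_2=K\times^L(N_S\times D)
\]
both contain $K\times^L(H\times(B\setminus Q)\times D)$ as an open subset. Glue them along it, and call the result $M$. The maps to $\ft^+$ combine to a continuous map $\psi$. A fiber of $\psi$ over a point of $Q$ is a fiber in $M_2$. Any other fiber is a fiber of $\psi_0$ and lies in $M_1$. So two points of $M$ either are separated by $\psi$ or lie in a common $M_i$. Thus $M$ is Hausdorff, and it is a Hamiltonian $K$-manifold. The fibers in $M_2$ are connected, and $\psi(M_2)=B$. This proves a) and b).

The manifold $M_2$ is connected. Let $Z$ be the component of $M$ containing it. Since the fibers are connected, $Z=\psi^{-1}(Z')$ for some set $Z'\supseteq B$. The set $\psi_0^{-1}(Z')$ contains the open set $\psi_0^{-1}(B)$, and it meets $M_1$ in an open and closed subset. These two open sets cover $M_0$. So $\psi_0^{-1}(Z')$ is open and closed in $M_0$, and hence equal to $M_0$. Thus $M$ is connected.

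Finally, take $u\in B$ with $C_u\ne\RR^d$. The preimage in $M_2$ of a chart at $u$ is open in $M$. Its image is that chart, which is not a neighborhood of $u$ in $B$. This proves c).
\end{proof}

Together with Theorem~\ref{thm:plane}, this gives the complete answer to Knop's question.

\begin{corollary}\label{cor:answer}
Consider connected Hamiltonian $K$-manifolds $M$ which satisfy i) and ii).
\begin{itemize}
\item[a)] All of them are convex if and only if $K$ has rank at most two.
\item[b)] Let $\Delta$ be the image of one of them. All those with image $\Delta$ are convex if and only if $\dim\Delta\le2$.
\item[c)] Those of dimension less than six are convex. For $K=(S^1)^3$ there is a non-convex one of dimension six.
\end{itemize}
\end{corollary}

\begin{proof}
Part b) combines Theorems~\ref{thm:plane} and~\ref{thm:surgery}. Part a) follows from b), because the cotangent bundle of $K$ is convex, \cite[Thm.~6.3]{Kn}, and has image $\ft^+$. Part c) follows from Theorem~\ref{thm:plane}, the inequality in Lemma~\ref{lem:product}, and Theorem~\ref{thm:toric}.
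\end{proof}

\section{The convex sets which occur as images}\label{sec:images}

In this section $K=T$ is a torus and $\ft^*=\RR^d$. A \emph{rational polytope} is a polytope with interior points whose facets have rational normals. By using infinitely many doors we can realize every convex set which the local structure of moment maps allows.

\begin{theorem}\label{thm:images}
Let $d\ge3$, and let $\Delta\subseteq\ft^*$ be convex with non-empty interior. The following are equivalent:
\begin{itemize}
\item[a)] $\Delta$ is the image of a connected Hamiltonian $T$-manifold.
\item[b)] $\Delta$ is a countable union of rational polytopes.
\item[c)] $\Delta$ is the image of a connected Hamiltonian $T$-manifold of dimension $2d$ whose fibers are single orbits.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly c) implies a). If a) holds, then by Theorem~\ref{thm:local}, $\Delta$ is a countable union of relatively open subsets of rational cones with interior points. Intersecting these cones with small coordinate cubes gives b). Now assume b). By Theorem~\ref{thm:KL}, it suffices to find a connected unimodular cone field on $\Delta$.

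\emph{Step 1: a cone field on $\Delta$.} Call a set $u+rg\,[0,1]^d$, with $r>0$ and $g\in GL_d(\ZZ)$, a \emph{block}. We claim that every rational polytope $P$ is a countable union of blocks.

First note that a non-empty open cone in $\RR^m$ contains a lattice basis. To get one, complete a primitive vector $w$ of the cone to a basis, and add a large multiple of $w$ to the other basis vectors. Now let $u$ be in the relative interior of a face $P'$ of $P$. Apply this observation to the image of $T_uP-u$ in the quotient by the direction space of $P'$. We obtain a basis of $\ZZ^d$ which consists of a basis of this direction space and of vectors in $T_uP-u$. So there is a small block in $P$ which contains a neighborhood of $u$ in $P'$. Countably many such blocks cover the relative interior of $P'$, and the claim follows.

Let $\Omega$ be the interior of $\Delta$. Write $\Delta$ as the union of a sequence of blocks. Subdivide the $m$-th block into finitely many blocks of diameter less than $1/m$, and keep those not contained in $\Omega$. This gives blocks $P_1,P_2,\dots\subseteq\Delta$ which cover $\Delta\setminus\Omega$ and are locally finite in $\Omega$. If there are only finitely many, let the remaining $P_j$ be empty. Put
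\[
V_j=P_j\setminus(P_1\cup\dots\cup P_{j-1}),\qquad V_\infty=\Omega\setminus\bigcup_jP_j.
\]
Let $C_u=T_uP_j$ on $V_j$, and $C_u=\RR^d$ on the open set $V_\infty$. This is a unimodular cone field on $\Delta$, and $S$ is the topological sum of $V_1,V_2,\dots$ and $V_\infty$.

\emph{Step 2: a network of paths.} Choose polytopes $L_1\subseteq L_2\subseteq\dots\subseteq\Omega$ whose interiors cover $\Omega$. Put
\[
X_0=\emptyset,\qquad X_j=L_j\cup P_1\cup\dots\cup P_j,\qquad\Omega_j=\Omega\setminus X_j.
\]
Every point of $S$ has a neighborhood in $S$ which is contained in some $X_j$.

Each of the sets $\Omega_j$, $V_j$ and $L_j\cap V_\infty$ is the intersection of a convex set with a finite Boolean combination of half-spaces. So each is a finite union of convex sets. Hence $\Omega_j$ has finitely many components. Since $X_j$ meets only finitely many $V_i$, it also follows that $X_j$ meets only finitely many components of $S$.

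Let $\Sigma=\bigcup_j\partial P_j$. In every component of $S$ mark one point of $\Omega\setminus\Sigma$. For each $j\ge0$ choose a finite set $Y_j\subseteq\Omega_j\setminus\Sigma$ which meets every component of $\Omega_j$ and contains all marked points of $\Omega_j\cap X_{j+1}$. Each marked point then belongs to some $Y_j$. Join the points of $Y_0$ to each other by paths in $\Omega_0=\Omega$. For each $j$, join every point of $Y_{j+1}$ to a point of $Y_j$ by a path in $\Omega_j$. The union of all these paths is connected and contains the marked points. Only finitely many of the paths meet a given $X_j$.

We take the paths polygonal and in general position. Then each of them meets $\Sigma$ in finitely many points. Moreover, each such point lies on no face of codimension two of any $P_j$, and near it $\Sigma$ lies in a single hyperplane.

\emph{Step 3: doors.} Let $\Phi$ be the set of points $u$ on the paths with $C_u\ne\RR^d$. Each $\Phi\cap X_j$ is finite, so $\Phi$ is discrete. Let $u\in\Phi$, say $u\in V_j$. Then $u$ is in the relative interior of a facet of $P_j$. Near $u$, the field consists of the tangent cones of $P_j$ on one side of this facet. On the other side there are no points of $\Sigma$, so all cones there equal $\RR^d$. Thus $u$ is the center of arbitrarily small split boxes.

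Choose pairwise disjoint split boxes around the points of $\Phi$, such that the box around $u$ misses every $X_j$ which does not contain $u$. This is possible because there are only finitely many such $X_j$, and they are compact. Then each $X_j$ meets only finitely many boxes, so the family is locally finite in $S$.

Let $Z$ be open and closed in $S$, and suppose that it contains or misses each box. Every point on a path lies in $G$ or in a box. So it has a Euclidean neighborhood which $Z$ contains or misses. Hence $Z$ contains all marked points or none of them, which means that $Z$ is $S$ or $\emptyset$. Lemma~\ref{lem:insert} now yields a connected unimodular cone field on $\Delta$.
\end{proof}

\begin{example}
Let $\Delta$ be an open Euclidean ball together with a countable dense subset of its boundary sphere. This set is convex. It satisfies b), because each of its boundary points is a vertex of a small block contained in $\Delta$. For $d\ge3$ it is therefore the image of a connected toric manifold with connected fibers, although it is not even locally closed. For $d=2$ no such manifold exists: by Theorem~\ref{thm:plane} it would be convex, and then its image would be locally polyhedral by \cite[Cor.~2.8]{Kn}.
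\end{example}

\end{document}
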